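\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Homotopy types of real Milnor fibres]{The homotopy types of real Milnor fibres for non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F:(\R^n,0)\to(\R^k,0)$, $2\le k\le n-1$, be an analytic germ satisfying Milnor's conditions (a) and (b). Call $F$ reduced if its critical set has smaller dimension than its zero set. We determine the homotopy types of the Milnor fibres of reduced germs: they are exactly the $(k-2)$-connected finite complexes, and each of them comes from a polynomial map for every large $n$. If non-reduced germs are allowed, every non-empty finite complex occurs for $k=2$. For $k\ge3$ this is false, because of an obstruction coming from the mod $2$ fundamental class of the link.
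\end{abstract}

\maketitle

\section{Introduction}

The Milnor fibre of a holomorphic function with an isolated critical point is homotopy equivalent to a bouquet of spheres \cite{Mi}. For non-isolated singularities one has the connectivity bound of Kato and Matsumoto \cite{KM}, and Fern\'andez de Bobadilla \cite{FB} showed that the complement of any complex analytic germ has the homotopy type of a Milnor fibre. We are concerned here with the corresponding question for real maps, and we first recall what is known.

Suppose that $F:(\R^n,0)\to(\R^k,0)$ has an isolated critical point and a non-empty link. Milnor proved that its fibre $M_F$ is $(k-2)$-connected (\cite{Mi}, Lemma 11.4), and he asked for non-trivial examples. These were supplied by Looijenga \cite{Lo}, by Church and Lamotke \cite{CL}, and by Ara\'ujo dos Santos, Hohlenwerger, Saeki and Souza \cite{AHSS}. There are bouquet theorems for $n=2k$ and for $n=2k+1\ge7$ (\cite{AHSS}, \cite{SZ}), and a degree formula for $\chi(M_F)$ \cite{ADD}.

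For non-isolated singularities, Massey \cite{Ma} showed that the fibration exists under two hypotheses, now called Milnor's conditions (a) and (b). Dutertre and Ara\'ujo dos Santos \cite{DA} then proved that dropping a component of $F$ multiplies the fibre by an interval, and they related $\chi(M_F)$ to the Euler characteristics of several links. Connectivity questions are studied by Souza and Zapata \cite{SZ}. These results leave open the basic problem: \emph{which spaces are real Milnor fibres?}

We say that $F$ is \emph{reduced} if its critical set has smaller dimension at the origin than $F^{-1}(0)$. For a holomorphic function of at least two variables this is the usual notion. Isolated singularities with non-empty link are reduced. Our main result solves the problem for reduced germs, up to homotopy and for every $k$.

\begin{theorem}\label{main}
Let $k\ge2$ and let $X$ be a finite CW complex. The following are equivalent.
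\begin{itemize}
\item[(i)] $X$ is homotopy equivalent to the Milnor fibre of a reduced analytic germ with target $\R^k$ satisfying conditions $(a)$ and $(b)$.
\item[(ii)] For every large enough $n$, $X$ is homotopy equivalent to the Milnor fibre of a reduced polynomial germ $(\R^n,0)\to(\R^k,0)$ satisfying conditions $(a)$ and $(b)$.
\item[(iii)] $X$ is $(k-2)$-connected.
\end{itemize}
\end{theorem}

The implication (i)$\Rightarrow$(iii) is Milnor's argument, and the new assertion is (iii)$\Rightarrow$(ii). The complex $X$ itself is realized: it is not suspended, no spheres are added to it, and it is not doubled as in Looijenga's construction. Without the assumption of reducedness we obtain the following.

\begin{theorem}\label{second}
Consider germs with target $\R^k$ satisfying $(a)$ and $(b)$.
\begin{itemize}
\item[(i)] For every $k\ge2$, every finite complex with at least two components is homotopy equivalent to the Milnor fibre of a polynomial germ. Hence for $k=2$ every non-empty finite complex occurs.
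\item[(ii)] Let $k\ge3$ and let $F$ be analytic. If $\widetilde H_i(M_F;\Z/2)=0$ for all $i\le k-2$, then $M_F$ is $(k-3)$-connected and $\pi_{k-2}(M_F)$ is cyclic.
\end{itemize}
\end{theorem}

For $k\ge3$ we do not obtain the full list of fibres of non-reduced germs. We also do not prescribe the monodromy or find the least possible $n$.

The proof of Theorem \ref{main} has two parts. First, for a semialgebraic germ $K=\{f=0,\ h\ge0\}$ of codimension $k$, with $f$ a submersion along $K\cap\{h>0\}$, we show that the map
$$F(u,y)=\big(|f(u)|^2-h(u)^N\big)\,y+|f(u)|^{2L}f(u),\qquad y\in\R^k,$$
satisfies (a) and (b), and that its fibre is the complement of $K$ up to homotopy. The use of auxiliary variables in which $F$ is affine comes from \cite{FB}. The point here is that $K$ need not be algebraic. This is essential, because the link of an algebraic germ carries a mod $2$ fundamental class, which would show up in the complement. Second, we show that every $(k-2)$-connected finite complex is such a complement. To do so we replace the walls of a cubical grid by thin multiple sheets, in the spirit of Akbulut and King (\cite{AK1}, \cite{AK2}).

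In section 2 we recall the definitions and prove the restrictions on the fibre. Section 3 collects auxiliary lemmas. The map above is studied in section 4. Sections 5 and 6 construct the sets to which it is applied. Theorem \ref{main} is proved in section 7, and Theorem \ref{second} is completed in section 8. Section 9 gives consequences and examples.

\section{Milnor's conditions and the connectivity of the fibre}

Let $F=(F_1,\ldots,F_k):(\R^n,0)\to(\R^k,0)$, $2\le k\le n-1$, be a non-constant analytic germ. Put $V=F^{-1}(0)$ and $\rho(x)=|x|^2$. Let $\Sigma_F$ and $\Sigma_{F,\rho}$ be the sets where $F$ and $(F,\rho)$ are not submersions.

\begin{definition}[\cite{Ma}]
Condition $(a)$ means that $\Sigma_F\subset V$ near the origin. Condition $(b)$ means that $V\cap\overline{\Sigma_{F,\rho}\setminus V}\subset\{0\}$ near the origin.
\end{definition}

Under these conditions, for $0<\delta\ll\epsilon\ll1$, the map $F$ makes $E=B_\epsilon\cap F^{-1}(S^{k-1}_\delta)$ a fibre bundle over $S_\delta^{k-1}$ (\cite{Ma}, Theorem 4.3). Its fibre is $M_F$.

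If $Y$ is subanalytic and $0\notin Y$, the conic structure theorem shows that $Y\cap\{\|x\|<\epsilon\}$ and $Y\cap\{\|x\|=\epsilon\}$ are homotopy equivalent for small $\epsilon$. Comparing nested balls, one sees that this homotopy type depends neither on $\epsilon$ nor on the semialgebraic norm $\|\cdot\|$. We call it the \emph{local homotopy type} of $Y$.

\begin{lemma}\label{half}
If $F$ satisfies $(a)$ and $(b)$, then $M_F$ has the local homotopy type of $\{F_1>0\}$, and $E\simeq S_\epsilon\setminus V$.
\end{lemma}

\begin{proof}
By \cite{DA}, section 6, $M_F\times[-1,1]^{k-1}$ is homeomorphic to $F_1^{-1}(\delta)\cap B_\epsilon$. For an analytic function germ $\varphi$, Milnor's vector field (\cite{Mi}, Lemma 11.3) identifies $\varphi^{-1}(\delta)\cap B_\epsilon$ with $\{\varphi\ge\delta\}\cap S_\epsilon$, which is a deformation retract of $\{\varphi>0\}\cap S_\epsilon$. Take $\varphi=F_1$ and $\varphi=|F|^2$.
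\end{proof}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(iii)} in Theorem \ref{main}]
If $F$ is reduced, then $\dim V=n-k$. The link has codimension $k$ in $S_\epsilon$, so $E$ is $(k-2)$-connected. A small disc transverse to $V$ at a regular point of $F$ gives a section of $E\to S_\delta^{k-1}$. The homotopy exact sequence now shows that $M_F$ is $(k-2)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second} {\rm(ii)}]
The pair $(E,M_F)$ is $(k-2)$-connected, so $\widetilde H_i(E;\Z/2)=0$ for $i\le k-2$. Suppose that the link $\mathcal L=V\cap S_\epsilon$ is non-empty, of dimension $l$. It is a compact real analytic set, so it has a non-zero mod $2$ fundamental class \cite{BH}. If $l=0$, it has an even number of points. Thus $\widetilde H_l(\mathcal L;\Z/2)\ne0$, and Alexander duality gives $n-2-l\ge k-1$.

So $\mathcal L$ is empty or has codimension at least $k$, and $E$ is $(k-2)$-connected. By the homotopy exact sequence, $M_F$ is $(k-3)$-connected and $\pi_{k-2}(M_F)$ is a quotient of $\pi_{k-1}(S^{k-1})=\Z$.
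\end{proof}

\section{Some auxiliary results}

We use the \L ojasiewicz inequality in the following form \cite{BCR}. If $\varphi$ and $\psi$ are continuous semialgebraic functions on a compact semialgebraic set, and $\psi$ vanishes on $\varphi^{-1}(0)$, then $|\psi|^a\le C|\varphi|$ for some $a$ and $C$.

\begin{lemma}\label{thom}
Let $Y\subset\R^p$ be a smooth semialgebraic submanifold, and let $h$ be a polynomial with $h(0)=0$. The following hold near the origin.
\begin{itemize}
\item[(i)] The critical points of $h|_Y$ lie in $\{h=0\}$.
\item[(ii)] Let $u_0\ne0$ be a point of $\overline Y\cap\{h=0\}$. There is $c>0$ such that at every regular point $u$ of $h|_Y$ close to $u_0$, some unit vector $v\in T_uY$ satisfies $dh(v)=0$ and $\langle u,v\rangle\ge c$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is \cite{DA}, Lemma 3.1. For (ii), take a semialgebraic stratification of $\overline Y$, compatible with $Y$ and $\{h=0\}$, that satisfies Thom's condition $a_h$ \cite{KP}. By (i) applied to $\rho$, the stratum through $u_0$ has a tangent vector $v_0$ with $\langle u_0,v_0\rangle>0$. By Thom's condition, the distance from $v_0$ to $T_uY\cap\ker dh$ tends to $0$ as $u$ tends to $u_0$ in the open strata of $Y\setminus\{h=0\}$. These strata are dense in the set of regular points of $h|_Y$, and on that set the kernel varies continuously.
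\end{proof}

We write $S^m=\R^m\cup\{\infty\}$.

\begin{definition}
Let $C\subset C'$ be compact subsets of $S^m$. We say that $C'$ \emph{shrinks} to $C$ if one passes from $C'$ to $C$ through finitely many compact sets, removing at each step a smooth submanifold with boundary $Y$ such that $\partial Y\to Y$ is a homotopy equivalence.
\end{definition}

An elementary collapse of a cubical complex is an example.

\begin{lemma}\label{shrink}
If $C'$ shrinks to $C$, then $S^m\setminus C'\to S^m\setminus C$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
We may assume that $C'\setminus C=Y$, so that $Y$ is closed in $S^m\setminus C$. Let $T\subset S^m\setminus C$ be an open tubular neighbourhood of the union of $Y$ and an outer collar. Then $T\setminus Y$ is homotopy equivalent to the union of the normal sphere bundle over $Y$ and the normal disc bundle over $\partial Y$. Since $\partial Y\to Y$ is a homotopy equivalence, so is $T\setminus Y\to T$. Now use the open cover of $S^m\setminus C$ by $T$ and $S^m\setminus C'$.
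\end{proof}

\section{Maps whose Milnor fibre is a complement}

Let $f:(\R^p,0)\to(\R^k,0)$ and $h:(\R^p,0)\to(\R,0)$ be polynomial, with $p>k\ge2$ and $f\not\equiv0$. Put
$$K=\{f=0,\ h\ge0\},\qquad K^+=K\cap\{h>0\},\qquad K^0=K\cap\{h=0\}.$$
We assume that $f$ is a submersion at each point of $K^+$ near the origin. Nothing is assumed along $K^0$. For $N$ odd and $L\ge2$, define
$$g=|f|^2-h^N,\qquad s=|f|^{2L}f,\qquad F(u,y)=g(u)\,y+s(u),$$
where $(u,y)\in\R^p\times\R^k$.

\begin{theorem}\label{dual}
Let $N$ be large, and then let $L$ be large. Then $F$ satisfies $(a)$ and $(b)$, and $M_F$ has the local homotopy type of $\R^p\setminus K$. If $\dim K^0<\dim K$ at the origin, then $F$ is reduced.
\end{theorem}

We work in a small ball around the origin. Put $A=\{g=0\}$. Then $A\cap\{f=0\}=K^0$. On $A\setminus K^0$ we have $|f|^2=h^N>0$, and there $\nabla g$ is a non-zero multiple of $\nabla h$ modulo $\nabla f_1,\ldots,\nabla f_k$. Let $\mathcal D$ be the set of points $u$ at which $\nabla g,\nabla f_1,\ldots,\nabla f_k,u$ are linearly dependent.

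\begin{lemma}\label{indep}
For $N$ large, the following hold.
\begin{itemize}
\item[(i)] $\nabla g,\nabla f_1,\ldots,\nabla f_k$ are independent on $A\setminus K^0$.
\item[(ii)] There is an exponent $a$ such that $|f|^a\le C|\nabla g|$, and such that $|f|^a=O(|g|)$ on $\mathcal D$ near each point of $K^0\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal D_1$ be the subset of $\{h\ge0\}$ where $\nabla h$ and the $\nabla f_i$ are dependent. By Lemma \ref{thom} (i), it does not meet $K^+$. Hence $h^b\le C|f|^2$ on $\mathcal D_1$ for some $b$ independent of $N$. For $N>b$ it therefore misses $A\setminus K^0$ near the origin. This proves (i).

The zeros of $\nabla g$ lie in $A$ by Lemma \ref{thom} (i), and hence in $K^0$. This gives the first inequality of (ii).

Let $\mathcal D_2$ be the subset of $\{h\ge0\}$ where $\nabla h$, the $\nabla f_i$ and $u$ are dependent, and put $E_2=\{0\}\cup\overline{\mathcal D_2\cap K^+}$. Lemma \ref{thom} (ii), with $Y=K^+$, gives $E_2\cap K^0=\{0\}$. The function $h\cdot\mathrm{dist}(\cdot,E_2)$ vanishes on $\mathcal D_2\cap\{f=0\}$, so
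$$\big(h\cdot\mathrm{dist}(\cdot,E_2)\big)^{b'}\le C|f|^2\quad\text{on }\mathcal D_2,$$
with $b'$ independent of $N$. Take $N>b'$. Then the set $E_3=\{0\}\cup\overline{(\mathcal D\cap A)\setminus K^0}$ meets $K^0$ only at the origin. Finally, $|f|\cdot\mathrm{dist}(\cdot,E_3)$ vanishes on $\mathcal D\cap A$, so a power of it is at most $C|g|$ on $\mathcal D$.
\end{proof}

\begin{proposition}\label{ab}
If $2L>a$, then $\Sigma_F\subset K^0\times\R^k\subset V$, and $F$ satisfies $(b)$.
\end{proposition}

\begin{proof}
If $g(u)\ne0$, then $\partial F/\partial y$ is invertible. If $f(u)\ne0$, then $ds$ is $df$ followed by an invertible linear map. So for $u\in A\setminus K^0$, Lemma \ref{indep} (i) shows that $dF$ maps $\ker dg\times\{0\}$ onto $\R^k$. This proves the first assertion.

Suppose that a sequence of points $(u,y)\in\Sigma_{F,\rho}\setminus V$ tends to a point $(u_0,y_0)\in V\setminus\{0\}$ close to the origin. By Lemma \ref{thom} (i), $\rho$ has no critical point on $V\setminus\Sigma_F$ there. Hence $u_0\in K^0$, and $f(u)\to0$. Along the sequence $u\notin K^0$, and there are unit vectors $\xi\in\R^k$ and numbers $\lambda\ne0$ with
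\begin{equation}\label{crit}
g\,\xi=\lambda y,\qquad \langle\xi,y\rangle\nabla g+\nabla\langle\xi,s\rangle=\lambda u .
\end{equation}
We have $\nabla g\ne0$ and $\|ds\|=O(|f|^{2L})=o(|\nabla g|)$.

Assume first that $y_0\ne0$. The first equation gives $|\langle\xi,y\rangle|=|y|$ and $\lambda=O(|g|)$. The \L ojasiewicz gradient inequality gives $|g|=o(|\nabla g|)$. The second equation then says that $|y|\,|\nabla g|=o(|\nabla g|)$, which is impossible.

Assume now that $y_0=0$, so that $u_0\ne0$. Take the scalar product of the second equation with the vector $v$ given by Lemma \ref{thom} (ii) for the function $g$ on $Y=\R^p$. We get $\lambda=O(\|ds\|)$, hence
$$|g|=|\lambda|\,|y|=O(|f|^{2L}).$$
In particular $f(u)\ne0$, because $u\notin K^0$. So $\nabla\langle\xi,s\rangle$ is a combination of the $\nabla f_i$ whose coefficients are not all zero, and (\ref{crit}) shows that $u\in\mathcal D$. By Lemma \ref{indep} (ii), $|f|^a=O(|f|^{2L})$, which is again impossible.
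\end{proof}

To find the fibre, put $\sigma=f/h^{N/2}$ on $\{h>0\}$. Write $\Omega=\{|u|<\epsilon\}$ and $D=\{e\in\R^k:|e|<2\}$, and let $T=\Omega\cap\sigma^{-1}(D)$.

\begin{lemma}\label{tube}
For $N$ large and $\epsilon$ small, there is a diffeomorphism $T\cong(K^+\cap\Omega)\times D$ under which $\sigma$ is the second projection. The derivative of $\log h$ along the radii of $D$ is bounded independently of $\epsilon$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the Gram determinant of $\nabla f_1,\ldots,\nabla f_k,u$. It does not vanish on $K^+$, by Lemma \ref{thom} (i) applied to $\rho$. So $h^b\le C(\Delta+|f|^2)$ on $\{h\ge0\}$ for some $b$ independent of $N$.

Take $N>2b+2$. Then $h^b\le2C\Delta$ on $T$. Cramer's rule gives linear maps $J_u:\R^k\to u^\perp$, smooth in $u\in T$, with $df\circ J=\mathrm{id}$ and $\|J\|=O(h^{-b})$. We have
$$d\sigma\circ(h^{N/2}J)=\mathrm{id}-\tfrac N2\,h^{N/2-1}\,\sigma\cdot(dh\circ J)=\mathrm{id}+o(1).$$
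Hence there are vector fields $v_e$ on $T$, linear in $e\in\R^k$ and tangent to the spheres, with $d\sigma(v_e)=e$ and $|v_e|\le h|e|$. Along a trajectory, $|u|$ is constant and $\log h$ has bounded derivative. So the trajectory exists as long as $\sigma$ stays in $D$. We send $(u,e)$ to the image of $u$ under the time one flow of $v_e$. The inverse is obtained by flowing back along $v_{\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
By Proposition \ref{ab} and Lemma \ref{half}, $M_F$ is homotopy equivalent to the open set
$$\{(u,y):\ |u|<\epsilon,\ |y|<\epsilon,\ g(u)y_1+s_1(u)>0\}.$$
Its projection to $\Omega$ has convex fibres, so it is a homotopy equivalence onto its image. This image is $\Omega\setminus R$, where $R=\Omega\cap\{\epsilon|g|+s_1\le0\}$.

The set $R$ contains $K^0\cap\Omega$. At its other points $f\ne0$ and $|g|\le|f|^{2L+1}/\epsilon\le|f|^2/2$, so these points lie in $T$ and satisfy $2/3\le|\sigma|^2\le2$. In $T$, the set $R$ is given by
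$$\epsilon\,\big||\sigma|^2-1\big|\le-h^{N(L-1/2)}|\sigma|^{2L}\sigma_1 .$$
By Lemma \ref{tube}, the radial derivative of the right-hand side is $o(\epsilon)$. Thus $R$ misses the radii on which $\sigma_1>0$. It meets every other radius in a closed interval containing the point $|\sigma|=1$. These intervals vary continuously, and they reduce to points when $\sigma_1=0$. Contracting them radially gives a homeomorphism
$$\Omega\setminus R\ \cong\ \Omega\setminus\big(K^0\cup\sigma^{-1}(H)\big),\qquad H=\{|e|=1,\ e_1\le0\}.$$

On the other hand, $\Omega\setminus K=\Omega\setminus(K^0\cup\sigma^{-1}(0))$. The inclusions of the shell $\{1<|e|<2\}$ in $D\setminus H$ and in $D\setminus\{0\}$ are both homotopy equivalences. Therefore $\Omega\setminus R$ and $\Omega\setminus K$ are both homotopy equivalent to the open set $\Omega\setminus(K^0\cup\{|\sigma|\le1\})$.

Finally, suppose that $\dim K^0<\dim K$. Then $K^+$ accumulates at the origin and $\dim K=p-k$. The points of $K^+\times\{0\}$ lie in $V\setminus\Sigma_F$, so $\dim V\ge p$. On the other hand $\dim\Sigma_F\le\dim K^0+k<p$.
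\end{proof}

The next lemma allows $f$ to have superfluous zeros.

\begin{lemma}\label{extra}
Let $Z\subset\R^p$ be an algebraic set containing $0$, and let $h_0$ be a polynomial with $h_0(0)=0$. Let $f:\R^p\to\R^k$ be a polynomial map vanishing on $Z$. Suppose that, in a neighbourhood of each point of $Z\cap\{h_0>0\}$ close to $0$, the map $f$ is a submersion with zero set $Z$. Then there is a polynomial $h$ such that, as germs,
$$K=Z\cap\{h_0\ge0\}\qquad\text{and}\qquad K^0=Z\cap\{h_0=0\}.$$
\end{lemma}

\begin{proof}
Let $G\ge0$ be a polynomial with zero set $Z$. The closure $Z'$ of $f^{-1}(0)\setminus Z$ misses $Z\cap\{h_0>0\}$. So for a large odd $b$ we have $h_0^b\le G/2$ on $Z'$ near the origin. The polynomial $h=h_0^b-G$ is negative on $f^{-1}(0)\setminus Z$ and equals $h_0^b$ on $Z$.
\end{proof}

\section{Cubical spines}

In this section and the next, $c\ge1$ and $d=m-c$. As usual, $(-1)$-connected means non-empty. We use the following theorem of Wall \cite{Wa}: if $W$ is a compact connected $m$-manifold and $(W,\partial W)$ is $r$-connected, with $r\le m-4$, then $W$ is obtained from a collar of $\partial W$ by attaching handles of index greater than $r$.

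\begin{proposition}\label{spine}
Let $X$ be a $(c-2)$-connected finite complex. For every large $m$, there is a finite subcomplex $Q$ of a cubical grid in $\R^m$ with $\dim Q\le d$ and $S^m\setminus Q\simeq X$.
\end{proposition}

\begin{proof}
Replace $X$ by a finite simplicial complex and embed it in $S^m$. Let $W\subset\R^m$ be the complement of the interior of a smooth regular neighbourhood of $X$, this interior containing $\infty$. For $m$ large, general position shows that $W$ is $(c-1)$-connected and that $\partial W$ is $(c-2)$-connected. So $(W,\partial W)$ is $(c-1)$-connected.

Turning Wall's decomposition upside down, we obtain a smooth function $q$ on $\R^m$, tending to $+\infty$ at infinity, with $0$ as a regular value and $W=\{q\le0\}$, whose critical points in $W$ are non-degenerate of index at most $d$. After a diffeomorphism of $\R^m$, we may assume that each of these points $p$ is rational and that $q=q(p)+\sum\pm(x_i-p_i)^2$ near $p$. Choose $\eta>0$ such that $[-\eta,\eta]$ contains no critical value.

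Take a fine cubical grid having the points $p$ among its vertices. Let $C_a$ be the union of the cubes all of whose vertices lie in $\{q\le a\}$. For a small mesh,
\begin{equation}\label{nest}
\{q\le-\eta\}\subset C_{-\eta/2}\subset W\subset C_{\eta/2}.
\end{equation}
Moreover, for each non-critical vertex $v$ of $C_{\eta/2}$ there is a coordinate $x_i$ in which $q$ is strictly monotone on the union of the cubes containing $v$. Near the critical points this follows from the normal form.

We now build a matching, as in discrete Morse theory \cite{Fo}. Order the vertices by the values of $q$, breaking ties arbitrarily, and group the cubes according to their highest vertex. In the group of a non-critical vertex $v$, pair each cube on which $x_i$ is constant with the cube it sweeps out when $x_i$ moves one step in the direction of decreasing $q$. This pairs off the whole group. In the group of a critical vertex, all cubes have dimension at most $d$.

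Remove pairs in order of decreasing dimension and, within a dimension, in decreasing order of the highest vertex. Each removal is an elementary collapse, as long as the larger cube of the pair does not have the same dimension as, or smaller dimension than, an unpaired cube with a higher top vertex. In this way $C_{\eta/2}$ collapses to $C_{-\eta/2}$, and $C_{-\eta/2}$ collapses to a subcomplex $Q$ of dimension at most $d$.

In (\ref{nest}), the inclusion of the first set in the third and that of the second in the fourth induce homotopy equivalences of complements. Hence all the inclusions do. Thus $S^m\setminus Q\simeq S^m\setminus W\simeq X$.
\end{proof}

\section{From cubical complexes to algebraic sets}

Given polynomials $P(z)$ and $r(x)$, with $x\in\R^m$, put
$$S_i(t,x)=\big(P(x_i)^2-t\big)^2-t^2\,r(x),\qquad i=1,\ldots,m.$$
Let $Z_t$ be the algebraic set of points $x$ at which at least $c$ of the $S_i(t,x)$ vanish. Let $Z_t^\circ$ be its subset where exactly $c$ of them vanish and $r>0$.

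\begin{proposition}\label{alg}
Let $Q$ be a non-empty finite subcomplex of a cubical grid in $\R^m$, with $\dim Q\le d$ and $d\ge3$. One can choose $P$ and $r$ so that $r<1$, the leading form of $r$ is $-\gamma|x|^{\nu}$ with $\gamma>0$ and $\nu>4\deg P+2$ even, and the following hold for all small $t>0$.
\begin{itemize}
\item[(i)] $Z_t$ is compact, $Z^\circ_t\neq\emptyset$ and $\dim(Z_t\setminus Z_t^\circ)<d$. At each point of $Z_t^\circ$, the differentials in $x$ of the $c$ vanishing functions are independent.
\item[(ii)] One can mark some contractible components of $Z_t^\circ$ so that deleting them from $Z_t$ leaves a set whose complement in $S^m$ is homotopy equivalent to $S^m\setminus Q$.
\item[(iii)] For any such marking, the same holds if one deletes only the interior of one smooth closed $d$-ball from each marked component.
\end{itemize}
\end{proposition}

We rescale so that $Q$ is a subcomplex of the grid with vertices $2\Z^m$, and we also regard it as a subcomplex of the unit grid. We first use a smooth function in place of $r$.

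\begin{lemma}\label{rzero}
There is a smooth function $r_0:\R^m\to[-1/2,1/2]$, equal to $1/2$ on $Q$ and to $-1/2$ outside a compact set, with the following properties.
\begin{itemize}
\item[(i)] $\partial r_0/\partial x_i=0$ when $x_i$ is within $1/8$ of an integer.
\item[(ii)] If an open face $\tau\not\subset Q$ of the unit grid meets $\{r_0\ge0\}$, then $0$ is a regular value of $r_0|_\tau$, and $(\tau,\tau\cap\{r_0\ge0\})\cong(Y\times\R,Y\times[0,\infty))$, where $Y=\tau\cap\{r_0=0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta$ be a smooth even function, equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$, with $\beta'<0$ in between. For $a\in2\Z$ put $\beta_{\{a\}}(z)=\beta(z-a)$. For an edge $e=(a,a+2)$, let $\beta_e$ be $1-\beta_{\{a\}}-\beta_{\{a+2\}}$ on $e$ and $0$ elsewhere. Define
$$r_0(x)=-\tfrac12+\sum\beta_{e_1}(x_1)\cdots\beta_{e_m}(x_m),$$
where the sum runs over the open faces $e_1\times\cdots\times e_m$ of $Q$ in the grid $2\Z^m$. Property (i) is clear.

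By symmetry it suffices to look at the cube $[0,1]^m$. Let $\mathcal I$ be the family of sets $I$ such that the face $\{x_i=0,\ i\in I\}$ lies in $Q$. It is closed under enlargement. On this cube, $r_0(x)+1/2$ is the probability that a random set belongs to $\mathcal I$, when each $i$ is included independently with probability $\beta(x_i)$. So $r_0=1/2$ on $Q$, and all the partial derivatives of $r_0$ are $\le0$. Where $|r_0|<1/2$, the event depends on some index with $0<\beta(x_i)<1$, and the corresponding derivative is negative.

On $\tau\not\subset Q$, consider the flow $\dot x_i=x_i(1-x_i)$. All its trajectories run from one vertex of $\tau$ to the opposite one. At the final vertex $r_0=-1/2$, and at the initial vertex $r_0=\pm1/2$. So either $r_0=-1/2$ on $\tau$, or every trajectory crosses $\{r_0=0\}$ exactly once, transversally.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alg}]
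Let $P(z)=\prod_{|a|\le a_0}(z-a)$, the product being over integers, with $\{r_0>-1/2\}\subset(-a_0,a_0)^m$. For small $t$, the set $\{P^2\le2t\}$ consists of small intervals around the roots, on which $P'\ne0$. In Steps 1--3 we take $r=r_0$.

The hyperplanes on which $P(x_i)^2=t$ form a new grid $\mathcal G$, in which each wall of the unit grid is doubled. Let $\Lambda$ be the $d$-skeleton of $\mathcal G$. We use twice Smale's theorem \cite{Sm} that a proper surjection of manifolds with contractible, locally contractible fibres is a homotopy equivalence.

\emph{Step 1.} Let $\kappa_1:\R^m\to\R^m$ act on each coordinate by a monotone map which contracts every component of $\{P^2\le t\}$ to the integer it contains. We take this map injective elsewhere, and equal to the identity at distance at least $1/8$ from $\Z$. Then $r_0\circ\kappa_1=r_0$, and $C=\kappa_1^{-1}(Q)$ is a subcomplex of $\mathcal G$ with $S^m\setminus C\simeq S^m\setminus Q$.

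Over an open face $\tau$ of $Q$, the set $C$ is the product of $\tau$ and a cube. It is divided into pieces $\tau\times\alpha$, where $\alpha$ is an open face of that cube. For $e=d-\dim\tau\ge0$, a cube collapses to a subcomplex of dimension at most $e$ containing its $(e-1)$-skeleton. Perform these collapses over the faces $\tau$, in order of decreasing $\dim\tau$.

The removed pieces have dimension at least $d$. The pieces left over faces already treated have dimension at most $d$, so the removed pieces are not in their closures. Hence the remaining set stays compact. Thus $C$ shrinks to a set $C_1$ obtained from $C\cap\Lambda$ by deleting some open $d$-faces.

\emph{Step 2.} Let $C_2$ be obtained from $\Lambda\cap\{r_0\ge0\}$ by deleting the same faces. Then $C_2\setminus C_1$ is the union of the sets $\tau\cap\{r_0\ge0\}$, where $\tau\not\subset C$ is an open face of $\Lambda$. Since $r_0\circ\kappa_1=r_0$, Lemma \ref{rzero} (ii) also holds for these faces. Removing these sets in order of decreasing dimension, we see that $C_2$ shrinks to $C_1$.

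\emph{Step 3.} For $0\le\varrho\le1/2$, let $k_\varrho$ be a monotone map of $\R$ which contracts each component of $\{|P^2-t|\le t\sqrt\varrho\}$ to the root of $P^2-t$ that it contains. We take it injective elsewhere, equal to the identity at distance at least $1/8$ from $\Z$, and continuous in $\varrho$, with $k_\varrho=\mathrm{id}$ for $\varrho\le0$. Put
$$\kappa_2(x)=\big(k_{r_0(x)}(x_1),\ldots,k_{r_0(x)}(x_m)\big).$$
Again $r_0\circ\kappa_2=r_0$, so the fibres of $\kappa_2$ are boxes. Therefore $\kappa_2^{-1}(C_2)$ and $C_2$ have homotopy equivalent complements.

For an open face $\tau$ of $\mathcal G$, put $\tau^+=\tau\cap\{r_0>0\}$. By Lemma \ref{rzero}, it is empty or contractible. Its preimage under $\kappa_2$ is the product of $\tau^+$ and a cube, and is divided into smooth pieces $\tau^+\times\alpha$. The number of functions $S_i$ that vanish on such a piece is its codimension. Hence $Z_t$ is the union of $\Lambda\cap\{r_0=0\}$ and the pieces of dimension at most $d$. The components of $Z_t^\circ$ are the pieces of dimension $d$, and they are contractible.

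Now collapse the cubes exactly as in Step 1. We find that $\kappa_2^{-1}(C_2)$ shrinks to a set obtained from $Z_t$ by deleting some components of $Z_t^\circ$. Together with Lemma \ref{shrink}, this proves (ii) for $r_0$.

\emph{Step 4.} We pass to a polynomial. Choose $R_0$ such that $r_0=-1/2$ for $|x|\ge R_0/2$. Let $r_1$ be a polynomial which is $C^1$-close to $r_0$ on $\{|x|\le2R_0\}$, and put $r=r_1-(|x|/R_0)^\nu$ with $\nu$ large and even. Then $r$ is $C^1$-close to $r_0$ on $\{|x|\le R_0/2\}$ and negative outside this ball. Put $r^\theta=(1-\theta)r_0+\theta r$ for $0\le\theta\le1$.

In the space of pairs $(x,\varrho)$ with $\varrho<3/4$, consider the set on which at least $c$ of the functions $(P(x_i)^2-t)^2-t^2\varrho$ vanish. Stratify it by the set $I$ of vanishing indices, and by whether $\varrho=0$ or $\varrho>0$. This is a Whitney stratification. Indeed, for $\varrho>0$ the hypersurfaces cross normally. Along a stratum in $\{\varrho=0\}$, the set is locally the product of the stratum and a semialgebraic germ.

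The graph of $r^\theta$ is transverse to all the strata for small $t$. To see this, note that at a zero of $r_0$ some $\partial r_0/\partial x_j$ is non-zero, and then $x_j$ is farther than $1/8$ from $\Z$. By compactness, there is $\varrho_0>0$ such that at each point with $0\le r^\theta\le\varrho_0$ we have $\partial r^\theta/\partial x_j\ne0$ for some such $j$. This index is not in $I$, so $\partial/\partial x_j$ is tangent to the stratum and gives transversality. For $\varrho\ge\varrho_0$, the stratum is given by equations $x_i=x_i(\varrho)$, $i\in I$, with $x_i'(\varrho)=O(\sqrt t)$. So the $\varrho$-derivative of $\varrho-r^\theta(x)$ along it is close to $1$.

Transversality gives (i). By Thom's first isotopy lemma, a homeomorphism of $S^m$ carries the pair $(Z_t,Z_t^\circ)$ defined by $r_0$ to the pair defined by $r$. This gives (ii).

\emph{Step 5.} Let $Y$ be a contractible $d$-manifold with the interior of a closed ball removed. Since $d\ge3$, it is simply connected, and $H_*(Y,\partial Y)=0$ by excision. So $\partial Y\to Y$ is a homotopy equivalence, and (iii) follows from Lemma \ref{shrink}.
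\end{proof}

\section{The Milnor fibres of reduced germs}

\begin{proof}[Proof of Theorem \ref{main}]
Only (iii)$\Rightarrow$(ii) remains. Let $X$ be $(k-2)$-connected. Apply Propositions \ref{spine} and \ref{alg} with $c=k$ and any large $m$. On $\R^p=\R\times\R^m$, with coordinates $u=(t,w)$, consider the polynomials
$$\widehat S_i=t^{\nu-2}S_i(t,w/t),\qquad \widehat r=t^\nu r(w/t).$$
For $I\subset\{1,\ldots,m\}$ write $\widehat S_I=(\widehat S_i)_{i\in I}$. Let $Z$ be the algebraic set on which at least $k$ of the $\widehat S_i$ vanish.

For $t<0$ we have $S_i>0$, since $r<1$. For $t=0$ we have $\widehat S_i=\gamma|w|^\nu$. Hence
$$Z=\{0\}\cup\{(t,tx):\ t>0,\ x\in Z_t\}.$$
Thus $Z$ lies on one side of $\{t=0\}$, which is why only one copy of $X$ will appear. Let $Z^\circ\subset Z$ be the subset where $x\in Z_t^\circ$. Put
$$f=\sum_{|I|=k}\ \widehat S_I\prod_{|J|=k,\ J\ne I}|\widehat S_J|^2,\qquad\psi=\widehat r^{\,2}\prod_{|I|=k+1}|\widehat S_I|^2 .$$
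The map $f:\R^p\to\R^k$ vanishes on $Z$. At a point of $Z^\circ$ with $\widehat S_I=0$, the differential $df$ is a positive multiple of $d\widehat S_I$. So near such a point $f$ is a submersion with zero set $Z$. On $Z$, the function $\psi$ is positive exactly on $Z^\circ$.

By Hardt's triviality theorem \cite{BCR}, the family $(S^m,Z_t,Z_t^\circ)$ is trivial over some interval $(0,t_0]$. So we may mark components consistently in $t$. Choose in each marked component a point depending semialgebraically on $t$. This gives finitely many half-branches in $Z^\circ$ tending to the origin. We are going to make a small hole in $Z$ around each of them.

Let $\Gamma$ be their Zariski closure. It is an algebraic curve, non-singular in a punctured neighbourhood of the origin. Let $G$ be the sum of the squares of generators of its ideal. There is a polynomial $\omega$ which is positive on the chosen half-branches and negative on the other half-branches of $\Gamma$ at $0$. Indeed, the half-branches are the two sides of the real points over $0$ in the normalization. One can prescribe the leading terms of a rational function at these points, and then multiply it by the square of a denominator. Put
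$$\varphi=G-\omega|u|^{2l},$$
or $\varphi=1$ if nothing is marked.

In each slice of $Z$, the function $G$ has a non-degenerate zero at each chosen point. By the \L ojasiewicz inequality, the Hessian there, the radius on which its quadratic part dominates, and $|\omega|$ along $\Gamma$ are all bounded below by a power of $|u|$. Also $G$ is bounded below by a power of the distance to $\Gamma$. So for $l$ large and $t$ small, $\{\varphi\le0\}$ meets the slice of $Z$ in a union of smooth closed $d$-balls, one around each chosen point, with $\varphi<0$ on their interiors.

Apply Lemma \ref{extra} with $h_0=\varphi\psi$. We obtain a polynomial $h$ such that
$$K=\{f=0,\ h\ge0\}=Z\setminus\{\varphi<0\},$$
$f$ is a submersion along $K^+$, and $\dim K^0\le d<d+1=\dim K$.

Use the norm $\max(|t|,|w|/R_0)$. The sphere of radius $\epsilon$ meets $K$ only in the interior of its face $\{t=\epsilon\}$. There $K$ is a copy of $Z_\epsilon$ with one open ball removed from each marked component. By Proposition \ref{alg} (iii), the local homotopy type of $\R^p\setminus K$ is that of $X$.

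Theorem \ref{dual} now gives a reduced polynomial germ $F:(\R^{m+k+1},0)\to(\R^k,0)$ which satisfies (a) and (b) and has $M_F\simeq X$.
\end{proof}

\section{Non-reduced germs}

\begin{lemma}\label{open}
Let $H$ be a non-zero polynomial on $\R^q$, of degree at most $e$, and let $k\ge2$. The polynomial map
$$F(z,w)=|z|^{4e}H\big(w/|z|^2\big)^2\,z,\qquad(z,w)\in\R^k\times\R^q,$$
satisfies $(a)$ and $(b)$, and $M_F\simeq\R^q\setminus H^{-1}(0)$.
\end{lemma}

\begin{proof}
The map $F$ is $O(k)$-equivariant. At a point outside $V$, the tangent space of the orbit is tangent to the sphere, and $dF$ maps it onto $F^\perp$. So such a point lies in $\Sigma_F$ only if $d|F|^2=0$. It lies in $\Sigma_{F,\rho}$ only if $d|F|^2$ and $d\rho$ are dependent. Conditions (a) and (b) thus follow from Lemma \ref{thom} applied to $|F|^2$.

The set $\{F_1>0\}$ is diffeomorphic to $\{z_1>0\}\times\{H\ne0\}$. It is invariant under $(z,w)\mapsto(\lambda z,\lambda^2w)$ for $\lambda>0$, so its local homotopy type is its homotopy type. We conclude by Lemma \ref{half}.
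\end{proof}

\begin{proof}[Proof of Theorem \ref{second} {\rm(i)}]
Let $X=X'\sqcup X''$, with both parts non-empty. Apply Propositions \ref{spine} and \ref{alg} to $X'$ and $X''$, with $c=1$, a common $m$ and a fixed small $t$. We obtain compact algebraic hypersurfaces $Z',Z''\subset\R^m$ with marked components.

Rotate and translate them so that they lie in $\{x_1\ge0\}$ and $\{x_1\le0\}$ respectively, and meet $\{x_1=0\}$ exactly at the origin. Choose a point in each marked component, these points having distinct non-zero first coordinates. A polynomial shear $x_j\mapsto x_j-\pi_j(x_1)$, $j\ge2$, fixing the origin, moves them all onto the $x_1$-axis $\Gamma$. This line meets $Z'\cup Z''$ in a finite set.

In each marked component take a small closed ball, cut out by a Euclidean ball, whose boundary contains the chosen point and which has no other point on $\Gamma$. Let $\varphi'$ and $\varphi''$ be the products of the equations of these Euclidean balls. Then
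$$K'=Z'\cap\{\varphi'\ge0\}\qquad\text{and}\qquad K''=Z''\cap\{\varphi''\ge0\}$$
have complements in $S^m$ homotopy equivalent to $X'$ and $X''$.

Let $G'$, $G''$ and $G$ be non-negative polynomials with zero sets $Z'$, $Z''$ and $\Gamma$. Define a polynomial $H$ on $\R^m\times\R$ by
$$H(x,y)=s(x)+b(x)\,y,\qquad b=GG'G'',\qquad s=-\varphi'GG''+\varphi''GG'+x_1G'G''.$$
The set $\{H>0\}$ projects with convex fibres onto the complement of $\{b=0,\ s\le0\}$. This last set is the union of $K'$, the half-line $\Gamma\cap\{x_1\le0\}$, and the closed balls chosen in $Z''$. Each ball meets the half-line in one boundary point, and the half-line meets $K'$ only at the origin. So this union, together with $\infty$, shrinks to $K'$. Hence $\{H>0\}\simeq X'$.

In the same way $\{H<0\}\simeq X''$, and Lemma \ref{open} gives the required germ. For $k=2$, the connected complexes are covered by Theorem \ref{main}.
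\end{proof}

\section{Applications}

Applying Theorem \ref{main} to bouquets of Moore spaces and to presentation complexes gives the next two statements. All germs are understood to satisfy (a) and (b).

\begin{corollary}
A finitely generated graded abelian group is the reduced homology of the Milnor fibre of a reduced germ with target $\R^k$ if and only if it vanishes in degrees at most $k-2$.
\end{corollary}

\begin{corollary}
Every finitely presented group is the fundamental group of the Milnor fibre of a reduced polynomial germ with target $\R^2$.
\end{corollary}

In particular $\chi(M_F)$ takes every integer value, for each $k$ and each parity of $n$. For isolated singularities with $n$ odd it always equals $1$ \cite{ADD}.

\begin{remark}
Most of these fibres cannot occur in the classical settings. If $F$ has an isolated critical point, then $\{F_1=0\}$ cuts $S_\epsilon$ into two manifolds homotopy equivalent to $M_F$. So $\widetilde H_i(M_F)\cong\widetilde H^{n-2-i}(M_F)$, which excludes $S^k\vee S^k\vee S^{k+1}$, for instance. At a critical point of a holomorphic function the monodromy has Lefschetz number zero \cite{AC}, which excludes every rationally acyclic complex.
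\end{remark}

\begin{example}
Let $X$ be the Poincar\'e homology sphere with an open ball removed. It is homotopy equivalent to the Milnor fibre of a reduced polynomial germ with target $\R^2$. It is acyclic and its fundamental group is not cyclic. So, by Theorem \ref{second} {\rm(ii)}, it does not occur for any analytic germ with target $\R^k$, $k\ge3$, reduced or not.
\end{example}

\begin{example}
Theorem \ref{dual} also gives examples in few variables. Take $f=z_1^2+z_2^3$ and $h=|z|^2$ on $\mathbb C^2$. For suitable $N$ and $L$, the Milnor fibre of the map
$$F(z,y)=\big(|f|^2-|z|^{2N}\big)\,y+|f|^{2L}f,\qquad F:\mathbb C^3\to\mathbb C,$$
is homotopy equivalent to the complement of the trefoil knot.

By \cite{AK1}, every link in $S^3$ is the link of a polynomial germ $f:(\R^4,0)\to(\R^2,0)$ which is a submersion along $f^{-1}(0)\setminus\{0\}$. Hence every classical link complement has the homotopy type of the Milnor fibre of a reduced polynomial germ $(\R^6,0)\to(\R^2,0)$.
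\end{example}

\end{document}
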